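\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}
\def\Var{\mathrm{Var}}
\def\dTV{d_{\mathrm{TV}}}

\begin{document}

\title{Total variation invariance principles\\ for stochastic polynomials with singular noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Invariance principles in total variation have so far required a noise with an absolutely continuous component, in line with Prohorov's theorem for sums. We show that nonlinear polynomials do not need it. Every homogeneous multilinear polynomial of degree at least two with small influences is close in total variation to its Gaussian counterpart, at a polynomial rate, provided the noise has a component which branches at every scale or has dimension close to one. The first class contains every non-atomic self-similar law, however small its dimension. As an application, the U-statistics of a polynomial kernel converge in total variation for every branching noise if and only if the kernel is not additive. For sparse forms of degree $N$ the critical dimension of the noise is exactly $1/N$.
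\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X_i)_{i\ge1}$ be independent real random variables. We study the laws of the stochastic polynomials
\begin{equation}\label{I1}
Q(c,X)=\sum_{m=1}^N\ \sum_{i_1<\dots<i_m}\ \sum_{k_1,\dots,k_m=1}^{k_*}c\big((i_1,k_1),\dots,(i_m,k_m)\big)\prod_{l=1}^m\big(X_{i_l}^{k_l}-\E X_{i_l}^{k_l}\big),
\end{equation}
with finitely many non-zero coefficients. Write $S(c,G)$ for the polynomial obtained by replacing the vectors $(X_i^k-\E X_i^k)_{k\le k_*}$ by independent centred Gaussian vectors with the same covariances. By the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}, the two laws are close in Kolmogorov distance when the variance is one and the maximal influence $\delta_*(c)$ is small. The question is for which noise they are close in total variation.

All the answers known to us assume an absolutely continuous component. Nourdin and Poly \cite{NPo} proved convergence for multilinear polynomials. Bally and Caramellino \cite{BC} obtained a polynomial rate for (\ref{I1}) under Doeblin's condition, that is, when the law of $X_i$ dominates a multiple of Lebesgue measure on an interval. Kosov and Zhukova \cite{KZ} improved their bounds, and Kosov \cite{K25} proved regularity estimates for densities of bounded variation. In \cite{BC} the hypothesis is presented as essentially necessary, because of Prohorov's theorem \cite{Pr}: normalized sums converge in total variation if and only if one of them has a non-singular law. For instance, if the $X_i$ follow the Cantor law, then $X_1+\dots+X_n$ is singular for every $n$.

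The purpose of this paper is to show that this obstruction disappears once the variables interact. For the same Cantor noise, centred and normalized, and with $\Delta$ standard normal, our results give
\begin{equation}\label{I2}
\frac1n\sum_{1\le i\ne j\le n}X_iX_j\longrightarrow\Delta^2-1,\qquad
\frac1{\sqrt n}\sum_{i=1}^nX_iX_{i+1}\longrightarrow\Delta\qquad\mbox{in total variation.}
\end{equation}
No variable in these sums carries a density, and the nonlinearity alone produces the regularization.

We replace Doeblin's condition by one of two hypotheses on a component of the law of $X_i$. The first is that it \emph{branches at every scale}: knowing the variable up to an error $2^{-k}$ leaves a conditional variance of order $4^{-k}$. This holds for the uniform law, and also for every non-atomic self-similar law, including singular Bernoulli convolutions. The second is that its dimension exceeds a number $s_0<1$. Under either hypothesis our main result, Theorem \ref{Main}, gives
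\begin{equation}\label{I3}
\dTV\big(Q(c,X),S(c,G)\big)\le C\,\delta_*(c)^\gamma,\qquad\gamma>0,
\end{equation}
for every normalized homogeneous multilinear polynomial of degree $N\ge2$. There is no condition on the rank of the coefficients or on the limit law. The theorem also covers non-homogeneous polynomials, even when the nonlinear part is only polynomially small. A fourth moment theorem in total variation follows (Corollary \ref{Four}).

We give two applications. The first concerns U-statistics with a polynomial kernel $h$, treated under Doeblin's condition in \cite{BC}. Theorem \ref{UU} shows that they converge in total variation for every branching noise if and only if $h$ is not of the form $u(x_1)+\dots+u(x_m)$. So, within this class, sums are the only statistics which feel Prohorov's obstruction. The second concerns the dimension that the noise must have. For forms of degree $N$ in which each variable occurs a bounded number of times, (\ref{I3}) holds above dimension $1/N$ and can fail below it (Theorem \ref{Sparse}).

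Two points are left open. For general forms we do not determine the critical dimension, which lies between $1/N$ and $s_0$. Also, our exponent $\gamma$ is small, and under Doeblin's condition better exponents are known.

Integration by parts is not available here, and the proof works one frequency at a time. We condition on the coarse digits of the noise, so that the polynomial becomes a linear form in the fine digits, with the gradient as its vector of coefficients. For some directions this linear form is singular. But if the polynomial is nonlinear, the direction of the gradient is random and avoids the bad directions with high probability. A dichotomy between many small variables and a few large ones makes the estimate independent of the number of variables.

Several ingredients have precedents. Proving regularity by comparison with a conditional linearization is the method of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR}. That a nonlinear map improves a fractal measure goes back to Kaufman \cite{Ka}; see \cite{MS,BKS,BY} for Fourier decay of nonlinear images of self-similar measures, and \cite{KPS} for polynomial images of sets of large dimension. These works treat a given map in a given number of variables, whereas an invariance principle requires uniformity in both. Our estimate of the bad directions is of the type of Falconer's exceptional set bound \cite{Fa}, and the non-degeneracy expression comes from the circle of ideas of Elekes and R\'onyai \cite{ER}. That convolution powers of uniformly perfect measures have dimension tending to one is known \cite{RS}; we prove the version we need. The positive half of Theorem \ref{Sparse} rests on a theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS}, which sharpens one of Bourgain \cite{Bo}.

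\medskip
Section \ref{s:not} fixes the notation and collects preliminary estimates. Section \ref{s:main} contains the hypotheses, the splitting of the noise and the main results. Section \ref{s:ex} treats U-statistics and sparse forms. The regularity estimate on which the main theorem rests is proved in Section \ref{s:reg}, and Appendix \ref{s:app} deals with convolution powers.

\section{Notation, basic objects and preliminary results}\label{s:not}

$\square$ \textbf{Multi-indexes and coefficients}. For $\alpha=((i_1,k_1),\dots,(i_m,k_m))$ as in (\ref{I1}) put $|\alpha|=m$ and $\alpha'=\{i_1,\dots,i_m\}$. With $Z_{i,k}(X)=X_i^k-\E X_i^k$ and $Z^\alpha=\prod_lZ_{i_l,k_l}$, we have $Q(c,X)=\sum_\alpha c(\alpha)Z^\alpha(X)$. Set
\[
|c|^2=\sum_\alpha c(\alpha)^2,\quad |c|_m^2=\sum_{|\alpha|=m}c(\alpha)^2,\quad
a_i^2=\sum_{\alpha'\ni i}c(\alpha)^2,\quad \delta_*(c)=\max_ia_i .
\]
Then $|c|^2\le\sum_ia_i^2\le N|c|^2$. We write $c_{\ge r}$ for the restriction of $c$ to $|\alpha|\ge r$. In the multilinear case $k_*=1$ we identify $\alpha$ with the set $I=\alpha'$.

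\medskip
$\square$ \textbf{Distances}. $\L(F)$ is the law of $F$, $\|\cdot\|$ is the total variation norm, and $\dTV(F,F')=\|\L(F)-\L(F')\|$. The distance $d_3(F,F')$ is the supremum of $|\E f(F)-\E f(F')|$ over the $f$ which are bounded by one together with their first three derivatives. Fix a real Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\phi_T(x)=T\phi(Tx)$, $\psi=\phi_2-\phi$ and $\psi_T(x)=T\psi(Tx)$. Then $\widehat\psi$ is supported in $\{\frac12\le|t|\le2\}$. We measure regularity by
\begin{equation}\label{om}
\omega_T(F):=\|\L(F)-\L(F)*\phi_T\|\le\sum_{j\ge0}\|\L(F)*\psi_{2^jT}\| .
\end{equation}
For $T\ge1$ one has
\begin{equation}\label{sm}
\dTV(F,F')\le\omega_T(F)+\omega_T(F')+CT^3d_3(F,F').
\end{equation}
The constants $C,c_0,\gamma>0$ may change from line to line. They never depend on the coefficients or on the number of variables, and $\asymp$ means comparable up to such constants.

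\medskip
We use the following known facts.

\begin{lemma}\label{known}
\textbf{A}. If $Z_i\in\R^{k_*}$ are independent, centred and bounded in $L^3$, and the coefficients $b(\alpha)$ lie in a Hilbert space, then $\|\sum_\alpha b(\alpha)Z^\alpha\|_3\le C|b|$.

\textbf{B}. If $\sup_i\E|X_i|^{3k_*}\le M$, then $d_3(Q(c,X),S(c,G))\le C|c|^2\delta_*(c)$.

\textbf{C}. If $F$ is a polynomial of degree at most $D$ in Gaussian variables, then $\P(|F|\le r\|F\|_2)\le Cr^{1/D}$ and $\omega_T(F)\le C(T\sqrt{\Var F})^{-1/D}$.
\end{lemma}

Parts \textbf{A} and \textbf{B} are Lemma 2.1 and Theorem 2.2 of \cite{BC} (arXiv version), whose proofs use only third moments; see also \cite{MOO}. Part \textbf{C} is the Carbery--Wright inequality \cite{CW} together with the bound $\|\L(F+h)-\L(F)\|\le C(|h|/\sqrt{\Var F})^{1/D}$ of \cite{BKZ,K18}.

A law $\nu$ is \emph{$s$-Frostman} with constant $M\ge1$, where $0<s\le1$, if it is carried by $[-M,M]$ and $\nu([x-r,x+r])\le Mr^s$ for all $x$ and $r$.

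\begin{lemma}\label{poly}
Let $V_i$ be independent with $s$-Frostman laws, and let $P$ be a polynomial of total degree at most $D$. Write $\|P\|_2=\|P(V)\|_2$, and $\|\cdot\|_\infty$ for the supremum over $[-M,M]$.

\textbf{A}. For a non-zero polynomial $f$ in one variable, of degree at most $D$,
\[
\P(|f(V_i)|\le r\|f\|_\infty)\le Cr^{s/D},\qquad\|f\|_2\asymp\|f\|_\infty .
\]

\textbf{B}. $\Var\,Q(c,V)\asymp|c|^2$ and $\|\partial_iQ(c,V)\|_2\asymp a_i$. In particular $\sum_i\|\partial_iP\|_2^2\le C\|P\|_2^2$. Moreover $\E\sup_{|x_i|\le M}P^2\le C\|P\|_2^2$ for each $i$.

\textbf{C}. There is $b=b(D,s)>0$ such that $\P(|P(V)|\le r\|P\|_2)\le Cr^b$ for $P\neq0$.
\end{lemma}

\textbf{Proof}. \textbf{A}. On a subinterval of $[-M,M]$ of length $\ell$ one has $\sup|f|\ge c_0\ell^D\|f\|_\infty$. So the sublevel set consists of at most $D+1$ intervals of length at most $Cr^{1/D}$. This gives the first assertion, and the second follows.

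\textbf{B}. By \textbf{A}, the covariance matrices of $(V_i,\dots,V_i^D)$ are bounded above and below, and $\|f'\|_2^2\asymp\Var f(V_i)$. Apply this in the variable $i$ with the others fixed.

\textbf{C}. We argue by induction on $D$, the case $D=0$ being trivial. Let $\|P\|_2=1$ and $r<1$. Suppose first that $\|\partial_iP\|_2\ge r^{1/4}$ for some $i$. Write $P=\sum_kx_i^kP_k$ with $P_k$ free of $x_i$. For some $k\ge1$ we have $\|P_k\|_2\ge c_0r^{1/4}$, and $\deg P_k<D$. By induction $|P_k(V)|\ge r^{1/2}$ except with probability $Cr^{b(D-1,s)/4}$. On this event, \textbf{A} in the variable $i$ bounds the conditional probability of $|P|\le r$ by $Cr^{s/(2D)}$.

Otherwise $P=\E P+Q(c,V)$ with $|c|\le C$ and $\delta_*(c)\le Cr^{1/4}$. Apply Lemma \ref{known} \textbf{B} to a smooth cut-off of width $h=r^{1/16}$, and then Lemma \ref{known} \textbf{C}. This gives $\P(|P|\le r)\le Ch^{1/D}+Cr^{1/4}h^{-3}\le Cr^{1/(16D)}$. $\square$

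\section{Main results}\label{s:main}

\subsection{Singular noise and splitting}

A law $\nu$ on $[-M,M]$ is \emph{branching} with constant $M\ge1$ if there are a variable $V\sim\nu$ and a filtration $(\F_k)_{k\ge0}$ on a standard probability space, with $\F_0$ trivial, such that almost surely
\begin{equation}\label{br}
|V-\E(V\mid\F_k)|\le M2^{-k},\qquad\Var(V\mid\F_k)\ge M^{-2}4^{-k},\qquad k\ge0 .
\end{equation}
The uniform law is branching. So is every non-atomic self-similar law. Indeed, write $V=\lim_nf_{w_1}\circ\dots\circ f_{w_n}(0)$ with independent letters $w_j$, and let $\F_k$ reveal the letters until the contraction ratio is at most $2^{-k}$. The conditional law is then an affine copy of $\nu$ with ratio comparable to $2^{-k}$. Bi-Lipschitz images of branching laws are branching.

\medskip
\textbf{Hypothesis on the noise}. \textit{We say that $X$ has a branching component (respectively an $s$-Frostman component) if there are $\varepsilon\in(0,1)$ and $M\geq1$ such that, for every $i$,
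\[
\E|X_i|^{3k_*}\le M\qquad\mbox{and}\qquad\L(X_i)\ge\varepsilon\nu_i,
\]
where $\nu_i$ is branching (respectively $s$-Frostman) with constant $M$.}

\medskip
Doeblin's condition is the case where the $\nu_i$ are uniform. For identically distributed variables with enough moments, an $s$-Frostman component exists as soon as the law is not carried by a set of Hausdorff dimension at most $s$.

Both hypotheses enter only through the following consequence.

\medskip
\textbf{Hypothesis $\mathfrak L(s,\eta)$}, with constants $p\in\mathbb N$ and $M\ge1$. \textit{The law of $V$ is $s$-Frostman. Moreover, for every $R\ge1$ there is a $\sigma$-field $\G$, possibly on an extended space, such that $\zeta=R^2(V-\E(V\mid\G))$ satisfies $|\zeta|\le M$ and
\begin{equation}\label{flat}
\E\int_{|\xi|\le R^2}|\varphi(\xi)|^p\,d\xi\le MR^\eta,\qquad\mbox{where }\varphi(\xi)=\E(e^{\mathrm i\xi\zeta}\mid\G).
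\end{equation}}

\begin{lemma}\label{local}
\textbf{A}. For every $M$ there is $s>0$ such that a branching law with constant $M$ satisfies $\mathfrak L(s,\eta)$ for every $\eta>0$, with constants depending only on $M$ and $\eta$.

\textbf{B}. An $s$-Frostman law with $s\ge\frac12$ satisfies $\mathfrak L(\frac12,4(1-s))$.
\end{lemma}

\textbf{Proof}. We use the standard inequality, valid for every law $\mu$,
\begin{equation}\label{ess}
\int_{|\xi|\le L}|\widehat\mu|^2\le CL\sup_x\mu([x-1/L,x+1/L]).
\end{equation}

\textbf{A}. Lemma \ref{conv} provides $q$ such that $\nu^{*q}$ gives mass at most $Cr^{1-\eta/2}$ to intervals of length $r$. Since $\nu([x-r,x+r])^q\le\nu^{*q}([qx-qr,qx+qr])$, the choice $\eta=1$ gives the Frostman property. Next choose $k$ with $2^{-k}\le R^{-2}<2^{1-k}$, and $\G=\F_k$. Given $\G$, the law of $2^k(V-\E(V\mid\G))$ is again branching with constant $M$. Applying (\ref{ess}) to its $q$-th convolution power gives (\ref{flat}) with $p=2q$.

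\textbf{B}. Let $\G$ be generated by the partition into intervals $J$ of length $R^{-2}$. On $\{V\in J\}$, (\ref{ess}) gives $\int_{|\xi|\le R^2}|\varphi|^2\le CR^{2-4s}/\nu(J)$. At most $CR^2$ intervals carry mass, so (\ref{flat}) holds with $p=2$. $\square$

\medskip
As in \cite{BC} we split the noise: $X_i=\chi_iV_i+(1-\chi_i)U_i$, where all the variables are independent, $\chi_i$ is Bernoulli with parameter $\varepsilon$ and $V_i\sim\nu_i$. Call $i$ \emph{active} if $\chi_i=1$. Let $\H=\sigma(\chi_i,U_i,\,i\ge1)$ and $\overline Z_{i,k}=\E(Z_{i,k}(X)\mid\H)$. The vectors $\overline Z_i$ are independent, centred and bounded in $L^3$, and $Z_{i,k}(X)=\overline Z_{i,k}+\chi_iZ_{i,k}(V)$. Therefore
\begin{equation}\label{split}
Q(c,X)=\E(Q(c,X)\mid\H)+Q(\widetilde c,V),\qquad
\widetilde c(\alpha)=\chi^\alpha\sum_\beta c(\alpha\cup\beta)\overline Z^\beta .
\end{equation}
Here $\chi^\alpha=\prod_{i\in\alpha'}\chi_i$, and $\beta$ runs over the multi-indexes, the void one included, with $\beta'\cap\alpha'=\emptyset$. Note that $\widetilde c_{\ge r}$ depends only on $c_{\ge r}$.

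\begin{lemma}\label{restr}
Let $r\in\{1,2\}$, $c=c_{\ge r}$, $|c|=1$ and $\delta_*(c)\le\tau\le1$. With probability at least $1-C\tau^{1/(20N)}$,
\[
\tau^{1/20}\le|\widetilde c_{\ge r}|\le\tau^{-1/20}\qquad\mbox{and}\qquad\delta_*(\widetilde c_{\ge r})\le\tau^{1/6}.
\]
\end{lemma}

\textbf{Proof}. We may assume that $\tau$ is small. The upper bound on the norm follows from $\E|\widetilde c|^2\le C$. By Lemma \ref{known} \textbf{A},
\[
\sum_i\E\Big(\sum_{\alpha'\ni i}\widetilde c(\alpha)^2\Big)^{3/2}\le C\sum_ia_i^3\le C\tau ,
\]
so the bound on $\delta_*$ fails with probability at most $C\tau^{1/2}$.

For the lower bound put $a=1/(40N)$ and choose $m\ge r$ maximizing $\tau^{-am}|c|_m$. Then $|c|_m\ge N^{-1/2}\tau^{1/40}$, and $|c|_{m'}\le\tau^a|c|_m$ for $m'>m$. For $|\alpha|=m$ write $\widetilde c(\alpha)=\chi^\alpha(c(\alpha)+e(\alpha))$, so that $\E\sum_{|\alpha|=m}e(\alpha)^2\le C\tau^{2a}|c|_m^2$. The sum $\sum_{|\alpha|=m}\chi^\alpha c(\alpha)^2$ has mean $\varepsilon^m|c|_m^2$ and variance at most $N\tau^2|c|_m^2$. By the Markov and Chebyshev inequalities, $|\widetilde c|_m\ge c_0|c|_m\ge\tau^{1/20}$ except with probability $C\tau^{2a}$. $\square$

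\subsection{Main results}

Let $0<\tau\le1$ and $A\ge1$. We call $c$ \emph{$(\tau,A)$-nonlinear} if
\begin{equation}\label{nl}
|c|=1,\qquad\delta_*(c)\le\tau,\qquad\delta_*(c_{\ge2})\le\tau|c_{\ge2}|,\qquad|c_{\ge2}|\ge\tau^A .
\end{equation}
A normalized homogeneous family of order $N\ge2$ is $(\delta_*(c),1)$-nonlinear. More generally, if $|c|=1$ and $|c_{\ge2}|\ge\kappa\geq\delta_*(c)$ with $\kappa$ fixed, one may take $\tau=\delta_*(c)/\kappa$ and $A=1$ as soon as $\tau\le\kappa$.

For a polynomial $P$ and distinct indices $i,j,k$, define
\[
W_{ijk}P=\partial_iP\,\partial_j\partial_kP-\partial_jP\,\partial_i\partial_kP .
\]
If $\partial_iP\ne0$, this vanishes exactly when the ratio $\partial_jP/\partial_iP$ does not depend on $x_k$. Our basic estimate is the following.

\begin{theorem}\label{Reg}
Given $N\ge2$, $k_*$, $A\ge1$ and $s$, there is $\eta_0>0$ with the following property. Let $V_i$ be independent and satisfy $\mathfrak L(s,\eta_0)$ with common constants $p,M$. Let $|c|=1$ and $\delta_*(c)\le\tau\le\tau_0$, and assume one of the following.

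\textbf{A}. $k_*=1$ and $c$ is $(\tau,A)$-nonlinear.

\textbf{B}. There are $p$ disjoint triples $(i,j,k)$ with $\|W_{ijk}Q(c,V)\|_2\ge\tau^A$.

\noindent Then
\begin{equation}\label{reg}
\omega_T(Q(c,V))\le CT^{-\gamma}\qquad\mbox{for all }T\ge1 .
\end{equation}
The constants $\tau_0,C,\gamma>0$ depend only on $N,k_*,A,s,p,M$.
\end{theorem}

In particular $Q(c,V)$ has a density, which is H\"older continuous in $L^1$ uniformly in $c$, although the $V_i$ may be singular. The proof is given in Section \ref{s:reg}. We now deduce the invariance principle.

\begin{theorem}\label{Main}
Let $k_*=1$, $N\ge2$ and $A\ge1$. There is $s_0=s_0(N,A)<1$ such that the following holds. If $X$ has a branching component or an $s_0$-Frostman component, then every $(\tau,A)$-nonlinear $c$ satisfies
\begin{equation}\label{main}
\dTV\big(Q(c,X),S(c,G)\big)\le C\tau^\gamma ,
\end{equation}
where $C,\gamma>0$ depend only on $N,A,\varepsilon,M$. If $(c',X')$ satisfies the same assumptions, then
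\begin{equation}\label{two}
\dTV\big(Q(c,X),Q(c',X')\big)\le C\Big(\tau^\gamma+d_3\big(Q(c,X),Q(c',X')\big)^{1/(3N+1)}\Big).
\end{equation}
\end{theorem}

\textbf{Proof}. We may assume that $\tau$ is small. Apply Lemma \ref{restr} to $c$ with $r=1$, and to $c_{\ge2}/|c_{\ge2}|$ with $r=2$. Outside an $\H$-measurable event of probability $C\tau^{1/(20N)}$, we have $|\widetilde c|\ge\tau^{1/20}$ and the family $\widetilde c/|\widetilde c|$ is $(\tau^{1/10},10A+1)$-nonlinear.

By Lemma \ref{local}, the $V_i$ satisfy the hypothesis of Theorem \ref{Reg} with $10A+1$ in place of $A$. In the Frostman case this requires $s_0\geq\frac12$ and $4(1-s_0)\le\eta_0$, which defines $s_0$. Conditioning on $\H$ in (\ref{split}), we get
\begin{equation}\label{transfer}
\omega_T(Q(c,X))\le C\tau^{1/(20N)}+C(\tau^{1/20}T)^{-\gamma},\qquad T\ge\tau^{-1/20}.
\end{equation}
The covariance of $Z_i(X)$ dominates $\varepsilon$ times that of $Z_i(V)$, so $\Var\,S(c,G)\asymp1$. By Lemma \ref{known}, $\omega_T(S(c,G))\le CT^{-1/N}$ and $d_3(Q(c,X),S(c,G))\le C\tau$. Now (\ref{sm}) with $T=\tau^{-1/4}$ gives (\ref{main}).

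For two Gaussian polynomials with variances bounded below, (\ref{sm}) and Lemma \ref{known} \textbf{C} give $\dTV\le Cd_3^{1/(3N+1)}$. Together with (\ref{main}) and Lemma \ref{known} \textbf{B}, this proves (\ref{two}). $\square$

\begin{remark}\label{rem}
{\rm Sums of Cantor variables are singular. Indeed their laws are of pure type by the Jessen--Wintner theorem, and their Fourier transforms do not tend to zero along $2\pi3^k$. Hence the theorem fails for linear forms. Some lower bound on $|c_{\ge2}|$ is also needed, because a small enough perturbation of a singular variable still lies, with high probability, in an open set of small Lebesgue measure. Finally, $(n^{-1/2}\sum_{i\le n}X_i)^2$ is singular too. So for $k_*>1$ condition (\ref{nl}) does not suffice, and this is the reason for part \textbf{B} of Theorem \ref{Reg}.}
\end{remark}

\subsection{Gaussian approximation}

\begin{corollary}\label{Four}
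Let $X$ be as in Theorem \ref{Main} with $A=1$, and let $\Var X_i=1$. Let $c$ be multilinear and homogeneous of order $N\ge2$ with $|c|=1$, and put $\kappa_4=\E S(c,G)^4-3$. Then $\dTV(Q(c,X),\Delta)\le C\kappa_4^{\gamma}$, where $\Delta$ is standard normal.
\end{corollary}

\textbf{Proof}. We may assume $\kappa_4\le1$. One has $\dTV(S(c,G),\Delta)\le C\kappa_4^{1/2}$ by \cite{NP}, and $\delta_*(c)^4\le C\kappa_4$ by \cite{NPR}. Apply (\ref{main}). $\square$

\medskip
In the same way, (\ref{main}) and Lemma \ref{known} \textbf{C} show that a sequence of $(\tau_n,A)$-nonlinear multilinear polynomials with $\tau_n\to0$ converges in total variation as soon as it converges in law. This proves (\ref{I2}). It also applies to Gamma limits and to the quadratic forms $\sum_{i\ne j}|i-j|^{-\rho}X_iX_j$, $0<\rho\le\frac12$, studied in \cite{BC}.

\section{Examples}\label{s:ex}

\subsection{U-statistics with polynomial kernels}

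Let $h$ be a non-constant symmetric polynomial in $m$ variables. Let the $X_i$ have a common non-degenerate law $\mu$ with finite moments of all orders, and put
\[
U_n=\binom nm^{-1}\sum_{i_1<\dots<i_m\le n}h(X_{i_1},\dots,X_{i_m}).
\]
Let $r\ge1$ be the order of the first non-zero Hoeffding projection of $h$; it exists whenever $\mu$ has infinite support. It is classical that $F_n=n^{r/2}(U_n-\E U_n)$ has variance of order one and converges in law to a non-zero multiple Wiener integral $F_\infty$ of order $r$ (see \cite{DM}). We call $h$ \emph{additive} if $h=u(x_1)+\dots+u(x_m)$.

\begin{theorem}\label{UU}
\textbf{A}. Suppose that $h$ is not additive. There is $s_0(h)<1$ such that $\dTV(F_n,F_\infty)\to0$ whenever $\mu$ has a branching component or an $s_0(h)$-Frostman component.

\textbf{B}. If $h$ is additive, there is a branching law $\mu$ for which $U_n$ is singular for every $n$.
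\end{theorem}

For example, take $h(x,y)=xy$ and Cantor variables with non-zero mean. Then $\sqrt n(U_n-\E U_n)$ converges to a normal law in total variation. Yet its linear part is singular for every $n$, and the remainder is only of order $n^{-1/2}$.

\medskip
\textbf{Proof}. For \textbf{B}, take an interval on which $u'$ is bounded away from zero, and let $\mu$ be the pull-back by $u$ of an affine copy of the Cantor law. Then use Remark \ref{rem}. We prove \textbf{A}.

\textbf{Step 1}. Write $h=\sum_{I\subset\{1,\dots,m\}}f_{|I|}(x_I)$, where $f_l$ is symmetric and divisible by $x_1\cdots x_l$. Put $\Sigma_l=\sum_{I\subset\{1,\dots,n\},|I|=l}f_l(x_I)$. Then
\[
U_n=\sum_l\binom ml\binom nl^{-1}\Sigma_l .
\]
So $U_n$ is also a U-statistic whose order is the largest $l$ with $f_l\ne0$, and this $l$ is at least two. We may thus assume $m\ge2$ and $f_m\ne0$. Let
\[
P_n=\binom nmU_n=\sum_l\binom{n-l}{m-l}\Sigma_l .
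\]
The coefficient of any fixed monomial in $W_{123}P_n$ is a polynomial in $n$, for large $n$. We claim that these polynomials are not all zero.

Suppose they are. Set $x_j=0$ for $j>m+1$, and give the parameter $n$ in the binomial coefficients the value $m-1$. This kills all the terms with $l<m$. Hence $W_{123}P=0$, where $P$ is the sum of $f_m(x_I)$ over the $m$-subsets $I$ of $\{1,\dots,m+1\}$.

Let $x^av(y)$, with $a\ge1$, be the lowest order term of $f_m(x,y)$ in its first variable. Then $v\ne0$ is divisible by each of its $m-1$ variables, and $P=P^0+x_2^aP^1+O(x_2^{a+1})$ with
\[
P^0=f_m(x_1,x_3,\dots,x_{m+1}),\qquad P^1=\sum_{l\ne2}v\big((x_j)_{j\ne2,l}\big).
\]
The coefficient of $x_2^{a-1}$ in $W_{123}P$ is $a(\partial_1P^0\,\partial_3P^1-P^1\partial_1\partial_3P^0)$. So $\partial_1P^0/P^1$ does not depend on $x_3$. At $x_3=0$ its numerator vanishes, while its denominator equals $v(x_1,x_4,\dots,x_{m+1})\ne0$. Thus $\partial_1P^0=0$, which is false. This proves the claim.

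\textbf{Step 2}. $W_{123}P_n$ has bounded degree and is symmetric in $x_4,\dots,x_n$, so it has finitely many types of monomials. Among the types whose coefficient is a non-zero polynomial in $n$, choose one of maximal total degree. For large $n$ its coefficient is at least $c_0$ in absolute value.

Except with exponentially small probability, at least $\varepsilon n/2$ indices are active. Given an active triple $(i,j,k)$, place the chosen monomial on active variables. By maximality of the degree, the corresponding derivative of $W_{ijk}P_n$ is a constant, whatever the values of the inactive variables. Iterating Lemma \ref{poly} \textbf{B}, we find that the $L^2$ norm of $W_{ijk}P_n$ given $\H$ is at least $c_0$.

\textbf{Step 3}. We have $F_n=\lambda_nQ(c_n,X)$ with $N=m$, $k_*=\deg h$, $|c_n|=1$ and $\lambda_n\asymp1$. By symmetry $\delta_*(c_n)\le\tau:=(m/n)^{1/2}$. On the event of Lemma \ref{restr}, the family $\widetilde c_n/|\widetilde c_n|$ has influences at most $\tau^{1/10}$. By Step 2, for large $n$ every active triple satisfies
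\[
\|W_{ijk}Q(\widetilde c_n/|\widetilde c_n|,V)\|_2\ge n^{-2m-1}\ge(\tau^{1/10})^{40(m+1)} .
\]
So Theorem \ref{Reg} \textbf{B} applies with $A=40(m+1)$, and (\ref{transfer}) holds. As in the proof of Theorem \ref{Main}, we obtain $\dTV(F_n,\lambda_nS(c_n,G))\le Cn^{-\gamma}$. The Gaussian polynomials $\lambda_nS(c_n,G)$ therefore converge in law to $F_\infty$. By (\ref{sm}) and Lemma \ref{known} \textbf{C}, they converge in total variation. $\square$

\subsection{Sparse forms and the critical dimension}

Call a homogeneous multilinear family $c$ \emph{$K$-sparse} if each index belongs to at most $K$ sets $I$ with $c(I)\ne0$. An example is $n^{-1/2}\sum_{i\le n}X_{i+1}\cdots X_{i+N}$.

\begin{theorem}\label{Sparse}
Let $N\ge2$ and let the $X_i$ be identically distributed.

\textbf{A}. Suppose that $X$ has an $s$-Frostman component with $s>1/N$. Then (\ref{I3}) holds for all normalized $K$-sparse homogeneous forms of order $N$. The constants depend on $N$, $K$ and the law of $X_1$.

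\textbf{B}. For every $s<1/N$ there is a symmetric $s$-Frostman law under which every polynomial of degree at most $N$ with integer coefficients is singular.
\end{theorem}

\textbf{Proof}. \textbf{A}. The theorem of \cite{OSS} is as follows. If probability measures on $[-1,1]$ have finite $s_j$-energies, with $s_j\in(0,1]$ and $s_1+\dots+s_N>1$, then their multiplicative convolution has power Fourier decay. Let $V_j'$ be independent copies of the $V_j$. The law of $V_j-V_j'$ has finite $s'$-energy for every $s'<s$. Hence $\Phi(u)=\E\exp(\mathrm iu\prod_{j\le N}(V_j-V_j'))$ has power decay. Since $\Phi$ is the characteristic function of a non-lattice law, there is $b>0$ with $|\Phi(u)|\le(1+u^2)^{-b}$ for all $u$.

Select monomials greedily, in decreasing order of $|c(I)|$, so that no monomial meets two selected ones. Each choice excludes at most $(NK)^2$ monomials, so the selected ones have $\sum c(I)^2\ge(NK)^{-2}$. Let $\mathcal M$ consist of the selected $I$ all of whose indices are active, and put $\delta=\delta_*(c)$, which we may assume small. By Chebyshev's inequality, $\sum_{\mathcal M}c(I)^2\ge c_0$ except with probability $C\delta^2$.

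Condition on $\H$ and on all the variables outside the sets of $\mathcal M$. Then $Q(c,X)$ is a constant plus a sum of independent terms $q_I$, $I\in\mathcal M$. Each $q_I$ equals $c(I)\prod_{j\in I}V_j$ plus terms which miss at least one variable of $I$. Applying the Cauchy--Schwarz inequality once in each variable gives $|\E e^{\mathrm itq_I}|^{2^N}\le\Phi(tc(I))$. With $b'=2^{-N}b$, the conditional characteristic function is thus bounded by
\[
\prod_{I\in\mathcal M}(1+t^2c(I)^2)^{-b'}\le(1+t^2\delta^2)^{-b'c_0/\delta^2}\le(1+b'c_0t^2)^{-1}.
\]
Here we used the concavity of the logarithm and Bernoulli's inequality.

So $\L(Q(c,X))=\mu_1+\mu_2$ with positive measures such that $\|\mu_2\|\le C\delta^2$ and $|\widehat\mu_1(t)|\le Ct^{-2}$. The density of $\mu_1-\mu_1*\phi_T$ is bounded by $C/T$, and its mass outside $[-u,u]$ is at most $C/u$. Hence $\omega_T(Q(c,X))\le C(\delta^2+T^{-1/2})$. We conclude by (\ref{sm}) and Lemma \ref{known}.

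\textbf{B}. Choose $L$ with $N<L<1/s$, and integers $m_j$ with $m_{j+1}/m_j\to\infty$. Let $E=\mathbb N\setminus\bigcup_j(m_j,Lm_j]$, and let $V=\sum_{k\in E}\pm2^{-k}$ with independent fair signs. Since $|E\cap[1,k]|\ge sk-C$, the law of $V$ is $s$-Frostman. For every $j$, the variable $V$ lies within $C2^{-Lm_j}$ of $2^{-m_j}\mathbb Z$. So the values of a given integer polynomial of degree at most $N$ lie in a bounded set, within $C'2^{-Lm_j}$ of $2^{-Nm_j}\mathbb Z$. This set has Lebesgue measure at most $C''2^{(N-L)m_j}\to0$. $\square$

\section{Regularization by nonlinearity}\label{s:reg}

Throughout this section $P=Q(c,V)$ with $|c|=1$, and $D=Nk_*$. We fix
\begin{equation}\label{par}
\sigma=\frac s{32D},\qquad0<\theta\le\sigma,\qquad\eta=\theta/8,
\end{equation}
and assume that the $V_i$ satisfy $\mathfrak L(s,\eta)$ with constants $p,M$. The main step is an estimate at a single frequency $T=R^3$.

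\begin{proposition}\label{core}
Let $R\ge1$ and assume one of the following.

\textbf{(I)} There is a set $B$ of indices such that $m_B:=\sum_{i\in B}a_i^2\ge R^{-1}$ and $\max_{i\in B}a_i^2\le R^{-\theta}m_B$.

\textbf{(II)} There are $p$ disjoint triples $(i,j,k)$ with $\|W_{ijk}P\|_2\ge R^{-\sigma}$.

\noindent Then $\|\L(P)*\psi_{R^3}\|\le CR^{-\gamma}$.
\end{proposition}

The left side is at most $\|\psi\|_1$, so in the proof we assume that $R$ is large.

\subsection{Linearization}

Let $\G_i,\zeta_i,\varphi_i$ be given by $\mathfrak L(s,\eta)$ for the variable $V_i$ and the number $R$, independently for different $i$. Put
\[
\G=\bigvee_i\G_i,\qquad Y_i=\E(V_i\mid\G),\qquad g_i=\E(\partial_iP\mid\G).
\]
Given $\G$, the $V_i$ are independent and $|V_i-Y_i|\le MR^{-2}$. So the Efron--Stein inequality gives, for a polynomial $F$ with $\G$-measurable coefficients,
\begin{equation}\label{ES}
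\E\,\Var(F\mid\G)\le\sum_i\E\big(F-F|_{x_i=Y_i}\big)^2 .
\end{equation}
Take $F=\partial_iP$. By the mean value theorem and Lemma \ref{poly} \textbf{B},
\begin{equation}\label{grad}
\|\partial_iP-g_i\|_2\le CR^{-2}a_i .
\end{equation}
Next take $F=P-\E(P\mid\G)-\sum_ig_i(V_i-Y_i)$, which has conditional mean zero. We have
\[
|F-F|_{x_i=Y_i}|\le CR^{-2}|\partial_iP-g_i|+CR^{-4}\sup_{|x_i|\le M}|\partial_i^2P| ,
\]
and the right side has $L^2$ norm at most $CR^{-4}a_i$. Hence
\begin{equation}\label{lin}
\big\|P-\E(P\mid\G)-R^{-2}\Lambda\big\|_2\le CR^{-4},\qquad\Lambda=\sum_ig_i\zeta_i .
\end{equation}

A shift by $y$ changes $\psi_T$ by at most $T|y|\,\|\psi'\|_1$ in $L^1$. So (\ref{lin}), conditioning on $\G$ and a change of scale give
\[
\|\L(P)*\psi_{R^3}\|\le CR^{-1}+\E\|f\|_1,\qquad f=\L(\Lambda\mid\G)*\psi_R .
\]
By Plancherel's formula $\int f^2\le C\I$, where
\[
\I=\int_{R/2\le|t|\le2R}\ \prod_i|\varphi_i(tg_i)|^2\,dt .
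\]
Since $\E\Lambda^2\le C$, we have $\E\int_{|x|>u}|f|\le C/u$ for $u\ge1$. Also $\|f\|_1\le\|\psi\|_1$. By the Cauchy--Schwarz inequality on $[-u,u]$, for every $\gamma>0$,
\[
\E\|f\|_1\le C\,\P(\I>R^{-\gamma})+C(uR^{-\gamma})^{1/2}+C/u .
\]
We take $u=R^{\gamma/2}$. Proposition \ref{core} then follows once we prove that, for some $\gamma>0$,
\begin{equation}\label{goal}
\P(\I>R^{-\gamma})\le CR^{-\gamma}.
\end{equation}

\subsection{Many small variables}

Assume \textbf{(I)}. Call $i\in B$ \emph{good} if
\[
R^{-\eta}a_i\le|g_i|\le R^\eta a_i\qquad\mbox{and}\qquad\int_{|\xi|\le R^2}|\varphi_i|^p\le R^{2\eta}.
\]
By Lemma \ref{poly} \textbf{C}, (\ref{grad}), (\ref{flat}) and Markov's inequality, each $i\in B$ is good except with probability $CR^{-\gamma}$. By Markov's inequality again, except with probability $CR^{-\gamma}$ the good indices satisfy $\sum a_i^2\ge m_B/2$.

We claim that every good $i$ satisfies
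\begin{equation}\label{cramer}
1-|\varphi_i(\xi)|^2\ge c_0R^{-4\eta}\min(1,\xi^2),\qquad|\xi|\le R^{3/2}.
\end{equation}
Let $\zeta_i'$ be a conditionally independent copy of $\zeta_i$, and put
\[
w(\xi)^2=1-|\varphi_i(\xi)|^2=\tfrac12\E\big(|1-e^{\mathrm i\xi(\zeta_i-\zeta_i')}|^2\,\big|\,\G\big).
\]
The function $w\geq0$ is even and subadditive, and $w(u)\le M|u|$. Suppose that $0<\xi\le R^{3/2}$ and $w(\xi)\le\ell/(4K)$, where $\ell=\min(1,\xi)$ and $K=C_1R^{2\eta}$. Then $w\le\frac12$ on the intervals
\[
[k\xi,\,k\xi+\ell/(4M)],\qquad k\in\mathbb Z,\quad0\le k\le K/\ell .
\]
These intervals are disjoint, lie in $[0,R^2]$ and have total length at least $K/(4M)$. It follows that $(3/4)^{p/2}K/(4M)\le R^{2\eta}$, which is false for a large constant $C_1$. This proves (\ref{cramer}).

Now let $R/2\le|t|\le2R$ and let $i$ be good. Then $|tg_i|\le R^{3/2}$, and by \textbf{(I)}
\[
\min(1,t^2g_i^2)\ge\tfrac14R^{-2\eta}\min(1,R^2a_i^2)\ge\tfrac14R^{\theta-2\eta}a_i^2/m_B .
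\]
Multiplying the bounds (\ref{cramer}) over the good indices gives $\I\le CR\exp(-c_0R^{\theta-6\eta})$. Since $\theta-6\eta>0$, (\ref{goal}) follows.

\subsection{Variation of the gradient}

Assume \textbf{(II)}. By H\"older's inequality, $\I$ is at most the largest, over the $p$ triples, of
\[
\I_{ij}=\int_{R/2\le|t|\le2R}|\varphi_i(tg_i)|^{2p}\,|\varphi_j(tg_j)|^{2p}\,dt .
\]
So we fix one triple $(i,j,k)$ and prove (\ref{goal}) for $\I_{ij}$.

For $n\in\mathbb Z$ put $s_n=\sup_{|\xi-n|\le2}|\varphi_i(\xi)|^{2p}$, and define $\widetilde s_n$ in the same way from $\varphi_j$. Since $|\varphi_i|\le1$ and $|\varphi_i'|\le M$, we have $s_n\le C\int_{n-2}^{n+2}|\varphi_i|^p$.

Let $\mathcal K$ be the $\sigma$-field generated by the $V_l$ and $\G_l$ with $l\ne k$. Given $\mathcal K$, the derivatives $\partial_iP$ and $\partial_jP$ are polynomials $f(y)$ and $\widetilde f(y)$ in $y=V_k$, and $W_{ijk}P=f\widetilde f'-\widetilde ff'$. Consider the $\mathcal K$-measurable event $\mathcal E$ on which
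\[
\|f\|_\infty,\ \|\widetilde f\|_\infty\le R^\sigma,\qquad
\|f\widetilde f'-\widetilde ff'\|_\infty\ge R^{-2\sigma},\qquad
\sum_{|n|\le R^2-2}(s_n+\widetilde s_n)\le R^{2\sigma}.
\]
By Lemma \ref{poly}, \textbf{(II)} and (\ref{flat}), $\P(\mathcal E^c)\le CR^{-\gamma}$.

The Wronskian does not change under a rotation of the pair $(f,\widetilde f)$. Moreover $\|g'\|_\infty\le C\|g\|_\infty$ for polynomials $g$ of degree at most $D$. Hence on $\mathcal E$
\begin{equation}\label{wr}
\|ef+\widetilde e\widetilde f\|_\infty\ge c_0R^{-3\sigma}(e^2+\widetilde e^{\,2})^{1/2}\qquad\mbox{for all }e,\widetilde e\in\R .
\end{equation}
In particular, by Lemma \ref{poly} \textbf{A}, the event $\mathcal E'=\mathcal E\cap\{|f(V_k)|\ge R^{-4\sigma}\}$ has probability at least $1-CR^{-\gamma}$.

By (\ref{grad}), $|g_i-f(V_k)|$ and $|g_j-\widetilde f(V_k)|$ are at most $1/(2R)$, except with probability $CR^{-2}$. In that case, on $\mathcal E'$,
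\[
\I_{ij}\le\mathcal J:=\sum_{|n|,|n'|\le R^2-2}s_n\widetilde s_{n'}\,\ell_{n,n'}(V_k).
\]
Here $\ell_{n,n'}(y)$ is the Lebesgue measure of the set of $t$ with $R/2\le|t|\le2R$ and
\[
\big(tf(y),t\widetilde f(y)\big)\in[n,n+1)\times[n',n'+1).
\]

On $\mathcal E'$ we have $\ell_{n,n'}(V_k)\le R^{4\sigma}$. If $\ell_{n,n'}(V_k)>0$ there, then
\[
|n|\ge c_0R^{1-4\sigma}\qquad\mbox{and}\qquad|n'f(V_k)-n\widetilde f(V_k)|\le2R^\sigma .
\]
By (\ref{wr}), the polynomial $n'f-n\widetilde f$ has norm at least $c_0R^{1-7\sigma}$. So Lemma \ref{poly} \textbf{A} bounds the conditional probability of the last inequality by $CR^{(8\sigma-1)s/D}$. Summing over $n$ and $n'$, and using (\ref{par}), we obtain
\[
\E(1_{\mathcal E'}\mathcal J\mid\mathcal K)\le CR^{4\sigma}R^{4\sigma}R^{(8\sigma-1)s/D}\le CR^{16\sigma-s/D}=CR^{-16\sigma}.
\]
Markov's inequality gives (\ref{goal}). This completes the proof of Proposition \ref{core}. $\square$

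\subsection{Non-degeneracy of multilinear polynomials}

To check \textbf{(II)} we show that a multilinear polynomial cannot have all its $W_{ijk}$ small. In this subsection $k_*=1$, and $a_{ik}^2=\sum_{I\ni i,k}c(I)^2\asymp\|\partial_i\partial_kP\|_2^2$.

\begin{lemma}\label{alg}
There is $D_1=D_1(N)\ge1$ with the following property. Let $0<w\le1$ and let $J$ be a set of $N+1$ indices. Suppose that $a_j\ge w$ for all $j\in J$, and that $a_{ik}\ge w$ for some pair in $J$. Then some triple in $J$ satisfies $\|W_{ijk}P\|_2\ge c_0w^{D_1}$.
\end{lemma}

\textbf{Proof}. Say $J=\{1,\dots,N+1\}$ and $a_{12}\ge w$.

\textbf{Step 1}. Let $q$ be a multilinear polynomial in $x_1,\dots,x_{N+1}$ of degree at most $N$, and denote derivatives by subscripts. Suppose that no $q_j$ is zero and that all the $W_{ijk}q$ are zero. We claim that $q_{12}=0$.

Put $u^{ij}=q_{ij}/(q_iq_j)$. The identity $W_{ijk}q=0$ says that $u^{jk}=u^{ik}$. Hence all the $u^{ij}$ equal one rational function $u$. Since $q_{ij}$ and $q_i$ do not depend on $x_i$, we have $\partial_iu=-u^2q_i$. By induction on $|I|$,
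\[
\partial_Iq=u^{|I|-1}\prod_{i\in I}q_i .
\]
For $I=J$ the left side is zero. Thus $u=0$, which proves the claim.

Let $|\cdot|$ be the Euclidean norm of the coefficients. We apply \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}: if two continuous semialgebraic functions on a compact semialgebraic set are such that the second vanishes wherever the first does, then the first dominates a multiple of a power of the second. This gives $D_0=D_0(N)\geq1$ such that
\begin{equation}\label{loj}
\max_{i,j,k}|W_{ijk}q|\ge c_0\Big(|q_{12}|\prod_j|q_j|\Big)^{D_0}\qquad\mbox{whenever }|q|\le1 .
\end{equation}

\textbf{Step 2}. Let $q$ be $P$ regarded as a polynomial in $x_J$, with the other variables fixed. By Lemma \ref{poly} and Markov's inequality, with probability at least $\frac12$ we have $|q|\le C$, $|\partial_1\partial_2P(V)|\ge c_0w$ and $|\partial_jP(V)|\ge c_0w$ for all $j\in J$. Since $|V_j|\le M$, it follows that $|q_{12}|\geq c_0w$ and $|q_j|\ge c_0w$. Then (\ref{loj}), applied to $q/C$, gives $\max|W_{ijk}q|\ge c_0w^{(N+2)D_0}$. On polynomials of bounded degree in $V_J$, the coefficient norm and the $L^2$ norm are equivalent by Lemma \ref{poly} \textbf{A}. Integrating over the other variables gives the lemma with $D_1=(N+2)D_0$. $\square$

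\subsection{Proof of Theorem \ref{Reg}}

We choose $\theta$ in terms of $N,k_*,A,s$, put $\eta_0=\theta/8$, and show that \textbf{(I)} or \textbf{(II)} holds for every $R$ larger than a constant. Then Proposition \ref{core} and (\ref{om}) give (\ref{reg}).

If $\tau^2\le R^{-\theta}$, then \textbf{(I)} holds with $B$ the set of all indices, because $m_B\ge1$. So assume from now on that $\tau^2>R^{-\theta}$.

\medskip
\textbf{Case B}. Take $\theta=\sigma/A$. Then $\tau^A\ge R^{-\sigma}$, and \textbf{(II)} holds.

\medskip
\textbf{Case A}. Put $\sigma_1=\sigma/(2D_1)$, $\theta=\sigma_1/(8A)$ and $\kappa=|c_{\ge2}|$. Then
\[
\kappa^2\ge\tau^{2A}\ge R^{-\sigma_1/8}.
\]
Join two indices $i,k$ by an edge if $a_{ik}\ge R^{-\sigma_1}$.

Suppose that this graph has $pN$ disjoint edges. Their endpoints satisfy $a_j\ge R^{-\sigma_1}$. So we can form $p$ disjoint sets $J$ as in Lemma \ref{alg}, with $w=R^{-\sigma_1}$. Each contains a triple with $\|W_{ijk}P\|_2\ge c_0R^{-\sigma/2}\ge R^{-\sigma}$, and \textbf{(II)} holds.

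Otherwise, the endpoints of a maximal matching form a set $H_0$ of fewer than $2pN$ indices which meets every edge. Let
\[
H=\{i:a_i^2>R^{-\sigma_1/2}\},\qquad\mbox{so that }|H|\le NR^{\sigma_1/2},
\]
and let $B$ be the complement of $H$. We distribute the mass $\kappa^2=\sum_{|I|\ge2}c(I)^2$.
\begin{itemize}
\item By (\ref{nl}), the sets $I$ which meet $H_0$ contribute at most $2pN\tau^2\kappa^2$. This is at most $\kappa^2/4$ if $\tau_0$ is small.
\item Each set $I\subset H\setminus H_0$ contains a pair which is not an edge. So these sets contribute at most $|H|^2R^{-2\sigma_1}\le N^2R^{-\sigma_1}\le\kappa^2/4$.
\end{itemize}
All the remaining sets meet $B$. Therefore $m_B\ge\kappa^2/2\ge\frac12R^{-\sigma_1/8}\ge R^{-1}$, and
\[
\max_{i\in B}a_i^2\le R^{-\sigma_1/2}\le2R^{-3\sigma_1/8}m_B\le R^{-\theta}m_B .
\]
Thus \textbf{(I)} holds. $\square$

\appendix

\section{Convolution powers of a branching law}\label{s:app}

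\begin{lemma}\label{conv}
For every $M$ and every $\eta\in(0,1)$ there are $q$ and $C$ such that each branching law $\nu$ with constant $M$ satisfies $\nu^{*q}([x-r,x+r])\le Cr^{1-\eta}$ for all $x$ and $r$.
\end{lemma}

\textbf{Proof}. Take $q=4^m$, with $m$ to be chosen. Let $S$ be the sum of $q$ independent copies of $V$, let $(\F_k)$ now denote the product filtration, and put $S_k=\E(S\mid\F_k)$. We claim that, for large $m$ and a constant $C_1$ depending only on $M$,
\begin{equation}\label{step}
\E\big(e^{-2^k|S_{k+m}-x|}\,\big|\,\F_k\big)\le C_12^{-m}\,e^{-2^{k-m}|S_k-x|}.
\end{equation}

We work given $\F_k$. By (\ref{br}), $Y=2^k(S_{k+m}-S_k)$ is a sum of $q$ independent centred variables. They are bounded by $M$ and have variances at least $M^{-2}-M^24^{-m}\ge\frac12M^{-2}$. Put $u=2^k(x-S_k)$ and $\lambda=\mathrm{sgn}(u)2^{-m}$. Since $|\lambda|\le\frac12$,
\[
\E e^{-|Y-u|}\le\E\big(e^{\lambda(Y-u)}e^{-|Y-u|/2}\big)=e^{-2^{-m}|u|}\ \E e^{\lambda Y}\ \E_\lambda e^{-|Y-u|/2},
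\]
where $\E_\lambda$ refers to the law tilted by $e^{\lambda Y}$. Hoeffding's lemma gives $\E e^{\lambda Y}\le e^{q\lambda^2M^2/2}\le e^{M^2/2}$. Under the tilted law the summands are still independent and bounded, with variances bounded below in terms of $M$. By the Berry--Esseen theorem, each unit interval has tilted probability at most $Cq^{-1/2}=C2^{-m}$ for $Y$. This proves (\ref{step}).

Choose $m$ so that also $C_1\le2^{\eta m}$. Iterating (\ref{step}) gives
\[
\E e^{-2^{(j-1)m}|S_{jm}-x|}\le2^{-(1-\eta)jm},\qquad j\ge1 .
\]
Since $|S-S_{jm}|\le qM2^{-jm}$, we obtain $\P(|S-x|\le2^{-jm})\le e^{1+qM}2^{-(1-\eta)jm}$. The lemma follows. $\square$

\end{document}
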